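\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Short proofs of adaptive FDR control\\ under independence and dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive multiple testing procedures gain power by estimating the proportion of true null hypotheses, and proofs that they control the false discovery rate (FDR) usually analyze this estimate. We give proofs of the main results of Blanchard and Roquain that do not. First, under independence, we prove their one-stage theorem for all non-increasing self-consistent procedures in a few lines and without any lemma. A single integer, the smallest number of rejections that can accompany the rejection of a given hypothesis, supplies both of the bounds that are needed. Second, under positive or unspecified dependence, we replace the analysis of the first stage of their two-stage procedure by a pointwise counting inequality. This sharpens the bound and shows that the FDR control of the first stage is not needed.
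\end{abstract}

\section{Introduction}

\subsection{Adaptive procedures and their proofs}

When many hypotheses are tested at once, the false discovery rate (FDR) measures the expected share of errors among the rejections. For independent $p$-values, the linear step-up procedure (LSU) of \citet{BH95} at level $\alpha$ has FDR at most $\pi_0\alpha$, where $\pi_0$ is the unknown proportion of true null hypotheses. Adaptive procedures try to recover the factor $\pi_0$ from the data \citep{Sto02,STS04,BKY06}.

The main theorem of \citet{BR09}, cited as BR from now on, states that under independence the thresholds
\begin{equation}\label{eq:delta}
\Delta(i)=\min\Big((1-\lambda)\frac{\alpha i}{m-i+1},\ \lambda\Big)
\end{equation}
control the FDR at level $\alpha$, where $m$ is the number of hypotheses (BR, Theorem~3.1; we use the numbering of the arXiv version). The theorem is not limited to the step-up procedure: it covers every non-increasing self-consistent procedure. BR also obtain an adaptive two-stage procedure that is valid under dependence (their Theorem~4.3).

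The existing arguments for adaptive control under independence fall into three groups.
\begin{itemize}
\item \emph{Inverse moment} arguments set one $p$-value to zero and bound the expectation of an estimator of $\pi_0^{-1}$ \citep{BKY06}. This is the route of BR. They combine it with a dependency control lemma from \citet{BR08} and with a lemma on the binomial distribution.
\item \emph{Martingale} arguments \citep{STS04} require the rejection threshold to be a stopping time, which a general self-consistent procedure need not provide.
\item \emph{Summation} arguments bound only a sum over the true null hypotheses, and so avoid the binomial lemma. \citet{Sar08} reproved the validity of \eqref{eq:delta} in this way, through the false non-discovery rate; see \citet{GBS09} for a step-down counterpart. Recently, \citet{IWR26} recast the summed condition in terms of compound $e$-values and used it to simplify the proofs for plug-in procedures.
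\end{itemize}

\subsection{Overview of this paper}

We make two contributions.
\begin{enumerate}
\item We prove the main theorem of BR, in its full generality, directly from the definitions. The proof ends with a summation, as in the third group above. It uses no estimator of $\pi_0$, no dependency control lemma and no ordering of the $p$-values. The same argument covers the four plug-in procedures studied by BR.
\item We prove their two-stage theorem under dependence without Markov's inequality and without the FDR control of the first stage, and we obtain a somewhat stronger statement.
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:indep} and~\ref{sec:dep} state the results under independence and under dependence, and compare the proofs with earlier ones. Section~\ref{sec:concl} concludes. The proofs are in Section~\ref{sec:proofs}; that of the main theorem comes first and relies only on Section~\ref{sec:prelim}. Section~\ref{sec:lemma} proves a known lemma that is used only in the dependent case.

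\section{Preliminaries}\label{sec:prelim}

\subsection{Multiple testing framework}

Let $\cH$ be a set of $m$ hypotheses, let $\cH_0$ be the subset of the $m_0$ true ones, and put $\pi_0=m_0/m$. We observe $\bp=(p_h)_{h\in\cH}\in[0,1]^{\cH}$, and we assume throughout that
\begin{equation}\label{eq:unif}
\P(p_h\le t)\le t\qquad\text{for all } h\in\cH_0 \text{ and } t\ge0 .
\end{equation}
A \emph{procedure} is a measurable map $\bp\mapsto R(\bp)\subset\cH$, the set of rejected hypotheses. With the convention $0/0=0$, its false discovery proportion and its FDR are
\[
\FDP(R)=\frac{|R\cap\cH_0|}{|R|}=\sum_{h\in\cH_0}\frac{\ind{h\in R}}{|R|},
\qquad \FDR(R)=\E[\FDP(R)] .
\]

\subsection{Self-consistency and step-up procedures}

\begin{definition}
Let $\Delta:\{0,\dots,m\}\to[0,\infty)$ be a threshold collection, with $\Delta(0)=0$. A procedure $R$ is \emph{self-consistent} with respect to $\Delta$ if, almost surely, $p_h\le\Delta(|R|)$ for all $h\in R$. It is \emph{non-increasing} if $|R(\bp)|$ is non-increasing in each $p$-value.
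\end{definition}

For non-decreasing $\Delta$, the \emph{step-up procedure} rejects $\{h: p_h\le\Delta(k)\}$, where $k$ is the largest $i$ such that at least $i$ of the $p$-values are at most $\Delta(i)$. By maximality of $k$, this set has exactly $k$ elements. It is therefore self-consistent, and it contains every self-consistent set. Moreover $k$ cannot decrease when a $p$-value is lowered or the thresholds are raised, so the step-up procedure is non-increasing. The LSU at level $\alpha$ corresponds to $\Delta(i)=\alpha i/m$.

\section{Adaptive FDR control under independence}\label{sec:indep}

\subsection{The one-stage procedure}

\begin{theorem}[BR, Theorem 3.1]\label{th:main}
Let $\alpha,\lambda\in(0,1)$ and assume that the $p$-values are independent. If $R$ is non-increasing and self-consistent with respect to \eqref{eq:delta}, then $\FDR(R)\le\alpha$. In particular, this holds for the step-up procedure with thresholds \eqref{eq:delta}.
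\end{theorem}

The proof compares $R$ with the set $S=\{h: p_h>\lambda\}$ of large $p$-values. We show that
\begin{equation}\label{eq:key}
\E\Big[\frac{\ind{h\in R}}{|R|}\Big]\le\alpha\,\E\Big[\frac{\ind{h\in S}}{|S|}\Big]
\qquad\text{for every } h\in\cH_0 .
\end{equation}
In words, draw one hypothesis at random from $R$ and one from $S$. A given true null hypothesis is at most $\alpha$ times as likely to be the first as to be the second. The probabilities of being the second add up to at most one, which gives the theorem.

\paragraph{Comparison to other proofs.}
The proof of BR has four steps. It replaces $p_h$ by $0$ in the denominator $m-|R|+1$, applies the dependency control lemma, compares the result with Storey's estimator, and bounds a binomial inverse moment. The last step can be replaced by a summation argument. This gives the shortest proof of the full theorem that we are able to assemble from the literature. It still passes through a leave-one-out estimator, and it still needs the dependency control lemma, which has a proof of its own.

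Our proof looks instead at one configuration: with the other $p$-values frozen, a value of $p_h$ at which $h$ is rejected and $|R|$ is as small as possible. The size $r$ of this rejection set bounds the left side of \eqref{eq:key} from above and the right side from below. The two bounds meet exactly in the formula \eqref{eq:delta}.

Two ideas are borrowed. Step (a) of the proof is an integer version of the extremal argument behind Lemma~3.2(i) of \citet{BR08}. Reading $1-\lambda$ as a lower bound on $\P(p_h>\lambda)$, so that the terms sum to at most one, is the idea of the summation arguments \citep{Sar08,GBS09}. Our contribution is that one integer serves both purposes, so that the estimator and the lemma disappear.

\begin{remark}
For the step-up procedure alone, there is a familiar shortcut: when $h$ is rejected, setting $p_h$ to $0$ does not change $|R|$ \citep[see, e.g.,][]{BHJ15,Wang22}. It is not available for the whole class in Theorem~\ref{th:main}. For example, let $m=2$ and reject $\{1,2\}$ if $\max(p_1,p_2)\le\Delta(1)/2$; otherwise, reject $\{1\}$ if $p_1\le\Delta(1)$, and nothing if not. This procedure is non-increasing and self-consistent, and the shortcut fails at $\bp=(\Delta(1),0)$.
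\end{remark}

\begin{remark}
Summing \eqref{eq:key} gives the slightly stronger bound $\FDR(R)\le\alpha\,\FDR(S)$. Also, the proof uses independence only to know that \eqref{eq:unif} holds conditionally on the other $p$-values, so this weaker assumption is enough.
\end{remark}

\subsection{Adaptive plug-in methods}

Let $\lambda\in(0,1)$ and $1\le k_0\le m$, and write $p_{(k_0)}$ for the $k_0$-th smallest $p$-value. BR consider the following estimators of $\pi_0^{-1}$:
\[
G_1=\frac{(1-\lambda)m}{|S|+1},\quad
G_2=\frac{(1-p_{(k_0)})m}{m-k_0+1},\quad
G_3=\frac{(1-\lambda)m}{m-|R_0|+1},\quad
G_4=\frac{(1-\lambda)m}{m-|R_0'|+1}.
\]
Here $R_0$ is the LSU at level $\lambda$, and $R_0'$ is the step-up procedure of Theorem~\ref{th:main}. The FDR statement of their Corollary~3.4, due to \citet{BKY06} for the first three estimators, follows from the same comparison.

\begin{proposition}\label{prop:plugin}
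Assume that the $p$-values are independent, and let $j\in\{1,2,3,4\}$. Every non-increasing procedure that is self-consistent with respect to $i\mapsto\alpha G_j(\bp)\,i/m$ has FDR at most $\alpha$.
\end{proposition}

Each $G_j$ is non-increasing in every $p$-value, so the corresponding step-up procedures are included.

\section{Adaptive FDR control under dependence}\label{sec:dep}

A set $D\subset[0,1]^{\cH}$ is \emph{non-decreasing} if raising coordinates never leads out of it. Following \citet{BY01}, the $p$-values are \emph{PRDS} on $\cH_0$ if $u\mapsto\P(\bp\in D\mid p_h=u)$ is non-decreasing for every measurable non-decreasing $D$ and every $h\in\cH_0$. We consider two situations, each with its own shape function $\beta$:
\begin{itemize}
\item[(i)] the $p$-values are PRDS on $\cH_0$, and $\beta(x)=x$;
\item[(ii)] the dependence is unspecified, and $\beta(x)=\int_{(0,x]}u\,d\nu(u)$ for a probability measure $\nu$ on $(0,\infty)$.
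\end{itemize}
In both, $\beta$ is non-decreasing and $\beta(x)\le x$. For $\kappa\ge2$ and $x\in[0,1]$, put
\[
F_\kappa(x)=1\quad\text{if } x\le\kappa^{-1},\qquad
F_\kappa(x)=\frac{2\kappa^{-1}}{1-\sqrt{1-4(1-x)\kappa^{-1}}}\quad\text{otherwise}.
\]
In the second case, $1/F_\kappa(x)$ is the solution $y\in[0,1)$ of
\begin{equation}\label{eq:F}
y-y^2/\kappa=1-x .
\end{equation}
The left side of \eqref{eq:F} is increasing on $[0,1]$, so $F_\kappa$ is non-decreasing and at least $1$. We have $F_\kappa(1)=\infty$, and a procedure using this value rejects every hypothesis.

\begin{theorem}\label{th:dep}
Assume (i) or (ii), and let $0<\alpha_0\le\alpha_1<1$. Let $R_0$ be the step-up procedure with thresholds $\alpha_0\beta(i)/m$, and let $R$ be the step-up procedure with thresholds $\alpha_1\beta(i)F_\kappa(|R_0|/m)/m$. Then
\[
\FDR(R)\le\alpha_1+\kappa\alpha_0\,\frac{\beta(m)}{m}\le\alpha_1+\kappa\alpha_0 .
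\]
\end{theorem}

The outer bound is Theorem~4.3 of BR. As they do, we separate the event on which $\pi_0^{-1}$ is overestimated. On this event, BR invoke the FDR control of $R_0$ and apply Markov's inequality to a transform of $|R_0|$. We observe instead that on this event
\begin{equation}\label{eq:point}
\FDP(R)\le\kappa\,\frac{|R_0\cap\cH_0|}{m_0},
\end{equation}
and the expectation of the right side is bounded at once by \eqref{eq:unif}. As a consequence, the first stage needs no multiplicity correction.

\begin{corollary}\label{cor:raw}
In situation (i), if $\kappa\alpha_0\le\alpha_1$, then Theorem~\ref{th:dep} remains true with $R_0=\{h:p_h\le\alpha_0\}$.
\end{corollary}

The condition holds for the choice $\kappa=2$, $\alpha_0=\alpha/4$, $\alpha_1=\alpha/2$ made by BR. The resulting procedure always rejects at least as much as theirs, because its first stage does.

\begin{remark}
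We have not found \eqref{eq:point} or Corollary~\ref{cor:raw} in earlier work. \citet{HS13} improve the procedures of BR by using known pairwise correlations, and \citet{Goe26} improves the LSU uniformly under PRDS by another method. We make no claim about power relative to these procedures.
\end{remark}

\section{Conclusion and discussion}\label{sec:concl}

In both settings we bounded the errors of an adaptive procedure by a proportion whose expectation is evident. Under independence, this is the share of true null hypotheses among the large $p$-values. Under dependence, it is the share of the true null hypotheses that the first stage rejects. Under independence the gain is one of economy, since the theorem is known and the ingredients have precedents. Under dependence the simpler argument also proves more.

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:indep}}

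\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $h\in\cH_0$ and freeze the other $p$-values, so that $R$ and $S$ are functions of $p_h$ alone. Write $\E_h$ for the expectation over $p_h$. We prove \eqref{eq:key} with $\E_h$ in place of $\E$.

If $h$ is never rejected, there is nothing to prove. Otherwise, among the values of $p_h$ at which $h\in R$, choose one, $u$, at which $|R|$ is smallest, and call this size $r$.\footnote{Self-consistency is only assumed almost surely. By Fubini's theorem, for almost every choice of the frozen values it holds for all $p_h$ in a set of probability one. We let $p_h$, and hence $u$, range over this set only.} Then:
\begin{itemize}
\item[(a)] \emph{If $h\in R$, then $|R|\ge r$ and $p_h\le\Delta(r)$.} The first claim is the definition of $r$. For the second, either $p_h\le u\le\Delta(r)$, or $p_h>u$, in which case monotonicity forces $|R|=r$ and self-consistency applies.
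\item[(b)] \emph{$|S|\le m-r+1$.} The $r-1$ other hypotheses rejected when $p_h=u$ have frozen $p$-values at most $\Delta(r)\le\lambda$, so they are never in $S$.
\end{itemize}
Since $\P(p_h\le\Delta(r))\le\Delta(r)$ and $\P(h\in S)\ge1-\lambda$,
\[
\E_h\Big[\frac{\ind{h\in R}}{|R|}\Big]
\overset{\text{(a)}}{\le}\frac{\Delta(r)}{r}
\le\alpha\,\frac{1-\lambda}{m-r+1}
\overset{\text{(b)}}{\le}\alpha\,\E_h\Big[\frac{\ind{h\in S}}{|S|}\Big].
\]
By independence, integrating over the frozen values gives \eqref{eq:key}. Summing over $h\in\cH_0$ gives $\FDR(R)\le\alpha\,\E\big[|S\cap\cH_0|/|S|\big]\le\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plugin}]
Fix $h\in\cH_0$ and freeze the other $p$-values.

For $j\ne2$, put $\ell=\lambda$ and $n=|S\setminus\{h\}|+1$. Neither $R_0$ nor $R_0'$ meets $S$, so $G_j\le G_1$.

For $j=2$, redefine $S$ as the set of the $n=m-k_0+1$ hypotheses with the largest $p$-values, ties being broken by a fixed order. Let $\ell$ be the $(k_0-1)$-th smallest frozen $p$-value, with $\ell=0$ if $k_0=1$. Then $p_{(k_0)}\ge\ell$.

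In all cases $\ell$ and $n$ do not depend on $p_h$, we have $G_j\le(1-\ell)m/n$, and $p_h>\ell$ implies $h\in S$ and $|S|=n$. Step (a), applied to the thresholds $i\mapsto\alpha(1-\ell)i/n$, therefore gives
\[
\E_h\Big[\frac{\ind{h\in R}}{|R|}\Big]\le\alpha\,\frac{1-\ell}{n}\le\alpha\,\E_h\Big[\frac{\ind{h\in S}}{|S|}\Big].
\]
We integrate and sum as before.
\end{proof}

\subsection{Proofs for Section~\ref{sec:dep}}

\begin{proof}[Proof of Theorem~\ref{th:dep}]
We may assume $m_0\ge1$. Let $B$ be the event $\{F_\kappa(|R_0|/m)>\pi_0^{-1}\}$.

Outside $B$, every $h\in R$ satisfies $p_h\le\alpha_1\beta(|R|)/m_0$. Moreover $|R|$ is non-increasing in each $p$-value, because $|R_0|$ is. Lemma~\ref{lem:dc} with $K=|R|$ and $c=\alpha_1/m_0$, summed over $h\in\cH_0$, gives $\E[\FDP(R)\mathbf 1_{B^c}]\le\alpha_1$.

On $B$, we have $|R_0|>m/\kappa$, and \eqref{eq:F} gives $1-|R_0|/m<\pi_0-\pi_0^2/\kappa$. That is,
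\[
d:=|R_0|-(m-m_0)>\frac{m_0^2}{\kappa m}.
\]
Let $V=|R_0\cap\cH_0|$, and let $j$ be the number of false null hypotheses outside $R_0$, so that $V=d+j$. The second-stage thresholds are at least those of the first stage, so $R_0\subset R$. Hence $R$ contains at least $m-m_0-j$ false null hypotheses, and at most $m_0$ true ones, so that $\FDP(R)\le m_0/(m-j)$. Since
\[
V(m-j)=dm+j(m-V)\ge dm>m_0^2/\kappa,
\]
we obtain $\FDP(R)\le\kappa V/m_0$, which is \eqref{eq:point}.

Finally, $h\in R_0$ implies $p_h\le\alpha_0\beta(m)/m$. By \eqref{eq:unif}, $\E[V]/m_0\le\alpha_0\beta(m)/m$, and adding the two contributions completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:raw}]
The preceding proof uses three properties of $R_0$: it is non-increasing, it rejects only $p$-values at most $\alpha_0\beta(m)/m=\alpha_0$, and it is contained in $R$ on $B$. The first two are clear. On $B$ we have $|R_0|>m/\kappa$, so the second-stage threshold at $i=|R_0|$ is at least $\alpha_1/\kappa\ge\alpha_0$. Thus $R_0$ is self-consistent for the second stage, and $R_0\subset R$.
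\end{proof}

\section{A probabilistic lemma}\label{sec:lemma}

The following is the integer-valued case of Lemma~3.2(ii)--(iii) of \citet{BR08}. We include the standard proof for completeness; see \citet{FDR09} and \citet{Wang22} for the first part, and \citet{BF07} for the second.

\begin{lemma}\label{lem:dc}
Let $h\in\cH_0$ and $c>0$, and let $K=K(\bp)\in\{0,\dots,m\}$ be non-increasing in each $p$-value. Under (i) or (ii),
\[
\E\Big[\frac{\ind{K\ge1,\ p_h\le c\beta(K)}}{K}\Big]\le c .
\]
\end{lemma}

\begin{proof}
(i) For a non-decreasing set $D$, the probability $\P(\bp\in D\mid p_h\le t)$ is the average of a non-decreasing function of $p_h$ over $[0,t]$. It is therefore non-decreasing in $t$ wherever it is defined. Put $A_r=\{p_h\le cr\}$ and $a_r=\P(K\le r\mid A_r)$, with $a_r=0$ if $\P(A_r)=0$; in particular $a_0=0$. The set $\{K\le r-1\}$ is non-decreasing. So, if $\P(A_r)>0$,
\[
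\frac{\P(A_r\cap\{K=r\})}{r}\le c\,\big(a_r-\P(K\le r-1\mid A_r)\big)\le c\,(a_r-a_{r-1}).
\]
If $\P(A_r)=0$, the first and last terms both vanish. Summing over $r=1,\dots,m$ gives the bound $c\,a_m\le c$.

(ii) Since $1/K=\int_K^\infty x^{-2}\,dx$ and $\beta$ is non-decreasing, the expectation is at most
\[
\int_0^\infty\P\big(p_h\le c\beta(x)\big)\frac{dx}{x^2}
\le c\int_0^\infty\beta(x)\frac{dx}{x^2}
=c\int u\Big(\int_u^\infty\frac{dx}{x^2}\Big)d\nu(u)=c .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Benditkis et~al.(2015)]{BHJ15}
J.~Benditkis, P.~Heesen, and A.~Janssen.
The false discovery rate (FDR) of multiple tests in a class room lecture.
arXiv:1511.07050, 2015.

\bibitem[Benjamini and Hochberg(1995)]{BH95}
Y.~Benjamini and Y.~Hochberg.
Controlling the false discovery rate: a practical and powerful approach to multiple testing.
\emph{J. Roy. Statist. Soc. Ser. B}, 57:289--300, 1995.

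\bibitem[Benjamini and Yekutieli(2001)]{BY01}
Y.~Benjamini and D.~Yekutieli.
The control of the false discovery rate in multiple testing under dependency.
\emph{Ann. Statist.}, 29:1165--1188, 2001.

\bibitem[Benjamini et~al.(2006)]{BKY06}
Y.~Benjamini, A.~M. Krieger, and D.~Yekutieli.
Adaptive linear step-up procedures that control the false discovery rate.
\emph{Biometrika}, 93:491--507, 2006.

\bibitem[Blanchard and Fleuret(2007)]{BF07}
G.~Blanchard and F.~Fleuret.
Occam's hammer.
In \emph{Proceedings of COLT 2007}, pages 112--126, 2007.

\bibitem[Blanchard and Roquain(2008)]{BR08}
G.~Blanchard and E.~Roquain.
Two simple sufficient conditions for FDR control.
\emph{Electron. J. Stat.}, 2:963--992, 2008.

\bibitem[Blanchard and Roquain(2009)]{BR09}
G.~Blanchard and E.~Roquain.
Adaptive FDR control under independence and dependence.
arXiv:0707.0536. Journal version: \emph{J. Mach. Learn. Res.}, 10:2837--2871, 2009.

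\bibitem[Finner et~al.(2009)]{FDR09}
H.~Finner, T.~Dickhaus, and M.~Roters.
On the false discovery rate and an asymptotically optimal rejection curve.
\emph{Ann. Statist.}, 37:596--618, 2009.

\bibitem[Gavrilov et~al.(2009)]{GBS09}
Y.~Gavrilov, Y.~Benjamini, and S.~K. Sarkar.
An adaptive step-down procedure with proven FDR control under independence.
\emph{Ann. Statist.}, 37:619--629, 2009.

\bibitem[Goeman(2026)]{Goe26}
J.~Goeman.
A uniform improvement of the Benjamini--Hochberg procedure via e-closure.
arXiv:2606.01854, 2026.

\bibitem[He and Sarkar(2013)]{HS13}
L.~He and S.~K. Sarkar.
On improving some adaptive BH procedures controlling the FDR under dependence.
\emph{Electron. J. Stat.}, 7:2683--2701, 2013.

\bibitem[Ignatiadis et~al.(2026)]{IWR26}
N.~Ignatiadis, R.~Wang, and A.~Ramdas.
Tiny but uniform improvements of adaptive BH procedures via compound e-values.
arXiv:2603.21424, 2026.

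\bibitem[Sarkar(2008)]{Sar08}
S.~K. Sarkar.
On methods controlling the false discovery rate.
\emph{Sankhy\=a}, 70:135--168, 2008.

\bibitem[Storey(2002)]{Sto02}
J.~D. Storey.
A direct approach to false discovery rates.
\emph{J. R. Stat. Soc. Ser. B}, 64:479--498, 2002.

\bibitem[Storey et~al.(2004)]{STS04}
J.~D. Storey, J.~E. Taylor, and D.~Siegmund.
Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach.
\emph{J. R. Stat. Soc. Ser. B}, 66:187--205, 2004.

\bibitem[Wang(2022)]{Wang22}
R.~Wang.
Elementary proofs of several results on false discovery rate.
arXiv:2201.09350, 2022.

\end{thebibliography}

\end{document}
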